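\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\veps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Superpolynomial Storage Lower Bounds for Approximate Terminal Cuts:\\
Idle Terminals, Vertex Cuts and Three-Way Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krauthgamer and Rika [SODA '13] showed that storing the exact terminal cut values of a network
with $k$ terminals takes $2^{\Omega(k)}$ memory. We ask whether $k^{O(1)}$ memory is enough when
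the answers may be approximate. We show that it is not, for three kinds of cut queries in
undirected networks. The bounds hold for arbitrary randomized data structures, and also for
approximate mimicking networks with non-terminal vertices.

First, suppose a query names a set of sources and a set of sinks, and the other terminals are
switched off. Approximating the maximum flow within any constant factor then requires
$2^{\tilde\Omega(\log^2k)}$ bits, and polynomial memory forces a factor of
$\tilde\Omega(\sqrt{\log k})$. Second, for the minimum vertex cut between the two sides of a
terminal bipartition, no data structure of polynomial size achieves a factor of $k^{o(1)}$,
although a logarithmic factor is achievable for edge cuts. Third, for partitions of the terminals
into three parts, a factor of $1+\veps$ for an absolute constant $\veps>0$ requires
$2^{\Omega(k)}$ bits, which is optimal up to the constant in the exponent. The question remains
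open for edge cuts between bipartitions of all the terminals.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A large network is often used only through a few of its vertices. One would then like to discard
the network and keep a short summary from which questions about these vertices can be answered.
The summary may be a smaller network or just a string of bits. Ideally, its length is polynomial
in the number of vertices of interest, however large the rest of the network is.

For cuts and flows, exact summaries of polynomial length do not exist. Approximate answers are
good enough for most applications, so the basic question is whether approximation removes this
obstacle. We now make the question precise. All input graphs are undirected, and $\log$ denotes
the binary logarithm.

A \emph{$k$-terminal network} is a graph $G$ with a set $Q$ of $k$ \emph{terminals} and positive
costs, which are placed on the edges unless stated otherwise. We consider four kinds of queries,
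and write $\val_G(\phi)$ for the value of a query $\phi$.
\begin{itemize}
\item A \emph{bipartition query} is a set $S\subset Q$. Its value is the least cost of a set of
edges separating $S$ from $Q\setminus S$.
\item A \emph{source--sink query} is a pair of disjoint sets $S,T\subset Q$. The terminals outside
$S\cup T$ are \emph{idle}, and are deleted together with their edges. The value is the least cost
of a set of edges separating $S$ from $T$ in the remaining graph.
\item A \emph{vertex-cut query} is a set $S\subset Q$. Here the costs are on the non-terminal
vertices, and no two terminals are adjacent. The value is the least cost of a set of non-terminals
separating $S$ from $Q\setminus S$.
\item A \emph{three-way query} is a partition of $Q$ into three parts. Its value is the least cost
of a set of edges separating every two of the parts.
\end{itemize}

\begin{definition}
\label{def:scheme}
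Fix a kind of query and a factor $q\ge1$. A \emph{$q$-approximate scheme} preprocesses a
$k$-terminal network $G$ into a bit string $M$. Given $M$ and a query $\phi$, but not $G$, it
outputs a number that lies in $[\val_G(\phi),\,q\cdot\val_G(\phi)]$ with probability at least
$2/3$. The two stages may share random bits for free, and their running time is unrestricted. The
\emph{storage} of the scheme is the length of $M$.

A \emph{$q$-approximate mimicking network} of $G$ is a network $G'$ with the same terminals such
that $\val_G(\phi)\le\val_{G'}(\phi)\le q\cdot\val_G(\phi)$ for every query $\phi$.
\end{definition}

Most earlier work concerns bipartition queries. Hagerup, Katajainen, Nishimura and
Ragde~\cite{HKNR98} introduced exact mimicking networks and constructed them with at most
$2^{2^k}$ vertices. Krauthgamer and Rika~\cite{KR13} and Khan and Raghavendra~\cite{KhR14} proved
that $2^{\Omega(k)}$ vertices can be necessary, and \cite{KR13} extended this bound to the storage
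of every exact scheme. Their proof hides information in tiny perturbations of the costs, so it
gives nothing for a constant factor $q>1$. At the other extreme, Moitra~\cite{Moi09} showed that a
network on the terminals alone achieves $q=O(\log k/\log\log k)$. We are not aware of a published
superpolynomial storage lower bound for a constant factor $q>1$, for any of the four kinds of
queries.

\subsection{Our Results}
\label{sec:results}

We prove such lower bounds for the last three kinds; see Table~\ref{tab:results}. Our hard
networks have integer costs bounded by $n^{O(1)}$, where $n$ is their number of vertices. They are
small enough that every bound below also holds, in the same form, when storage is counted in words
of $O(\log n)$ bits as in~\cite{KR13}.

\paragraph{(a) Edge cuts with idle terminals.}
Our first result is about ordinary maximum flow in an undirected network with edge capacities.

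\begin{theorem}
\label{thm:idle}
For all sufficiently large $k$ and all $2\le q\le\sqrt{\log k}$, every $q$-approximate scheme for
source--sink queries requires
\[
\exp\left(\Omega\left(\frac{\log^2k}{(q\,\log q\,\log\log k)^2}\right)\right)
\]
bits of storage. In particular, every constant factor requires superpolynomial storage, and
storage $k^{O(1)}$ forces $q=\Omega\big(\sqrt{\log k}/(\log\log k)^2\big)$.
\end{theorem}

In the hard networks, each terminal is used only as a source or only as a sink. By adding a
super-source and a super-sink, the same bound therefore holds for approximating a single
$st$-maximum flow after an arbitrary subset of $k$ designated vertices has failed.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|ll|}
\hline
Queries & Factor & \multicolumn{2}{l|}{Storage}\\
\hline\hline
Bipartition & $1$ & $2^{\Omega(k)}$ & \cite{KR13}\\
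Bipartition & $O(\log k/\log\log k)$ & $k^{O(1)}$ words & \cite{Moi09}\\
\hline
Source--sink & any constant & $2^{\Omega((\log k/\log\log k)^2)}$ & Theorem~\ref{thm:idle}\\
Vertex-cut & $k^{1/R}$ & $k^{\Omega(R/\log^2R)}$ & Theorem~\ref{thm:vertex}\\
Three-way & a constant $1+\veps$ & $2^{\Omega(k)}$ & Theorem~\ref{thm:three}\\
\hline
\end{tabular}
\end{center}
\caption{Bounds on the storage of terminal cut values in undirected networks.}
\label{tab:results}
\end{table}

\paragraph{(b) Vertex cuts.}
For vertex cuts the lower bound extends to polynomially large factors. Hence the logarithmic
approximation of~\cite{Moi09} has no analogue for vertex cuts, even if the summary may be an
arbitrary data structure of polynomial size.

\begin{theorem}
\label{thm:vertex}
There is a constant $R_0$ such that for all $R\ge R_0$ and all $k$ with $q:=k^{1/R}\ge2$, every
$q$-approximate scheme for vertex-cut queries requires $k^{\Omega(R/\log^2R)}$ bits of storage,
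even when all costs are $1$. In particular, storage $k^{O(1)}$ forces $q=k^{\Omega(1)}$.
\end{theorem}

The same storage bound follows for terminal cuts in hypergraphs and in directed graphs; see the
end of Section~\ref{sec:vertex}.

\paragraph{(c) Three-way cuts.}
With three parts instead of two, the exponential lower bound of~\cite{KR13} survives a constant
relative error. This is optimal up to the constant in the exponent, because a table of $3^k$
values answers all queries exactly.

\begin{theorem}
\label{thm:three}
There is an absolute constant $\veps>0$ such that every $(1+\veps)$-approximate scheme for
three-way queries requires $2^{\Omega(k)}$ bits of storage.
\end{theorem}

\paragraph{(d) Mimicking networks.}
The same constructions limit compression into a smaller network. The smaller network may have any
structure, and need not be obtained from the input by contractions.

\begin{corollary}
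\label{cor:networks}
In each of Theorems~\ref{thm:idle}, \ref{thm:vertex} and~\ref{thm:three}, the lower bound also
holds for the worst-case number of vertices in an approximate mimicking network with the same
factor, with a smaller constant in the exponent.
\end{corollary}

\emph{Remark.}
We do not settle whether bipartition queries admit a constant-factor scheme of polynomial size.
Section~\ref{sec:conclusion} explains where the proofs stop. The deletion of idle terminals
distinguishes source--sink queries from the generalized queries in the concluding remarks
of~\cite{KR13}, in which the unused terminals stay in the graph.

\subsection{Related Work}
\label{sec:related}

Approximate mimicking networks for bipartition queries are also called vertex cut sparsifiers.
When no non-terminals are allowed, the best factor is unbounded~\cite{CLLM10,MM16}. Makarychev and
Makarychev~\cite{MM16} related it to the Lipschitz extension problem, in which Euclidean lower
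bound examples go back to Johnson and Lindenstrauss~\cite{JL84}. Much less is known when
non-terminals are allowed. Andoni, Gupta and Krauthgamer~\cite{AGK14} obtained polynomial size and
factor $1+\veps$ when the non-terminals form an independent set. For the stronger requirement of
preserving multicommodity flows, Chen, Tan and Yang~\cite{CTY26} recently proved a lower bound of
$(\log k)^{\Omega(1)}$ on the factor of contraction-based sparsifiers of a certain slightly
superlinear size. In the exact setting, the exponential lower bound holds even for planar
graphs~\cite{KPZ19}.

Short summaries do exist when the costs are integers and the total cost $C$ at the terminals is
small. Chuzhoy~\cite{Chu12} achieved a constant factor with size polynomial in $C$. Kratsch and
Wahlstr\"om~\cite{KW20} achieved exactness with polynomial size, also for vertex cuts. Assadi,
Khanna, Li and Tannen~\cite{AKLT15} gave upper and lower bounds on exact storage in terms of $C$.
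Theorem~\ref{thm:vertex} shows that for vertex cuts, the dependence on $C$ cannot be replaced by a
polynomial dependence on $k$, even at the price of a factor $k^{o(1)}$.

Balcan and Harvey~\cite{BH18} showed that general matroid rank functions have no polynomial-size
sketches within a small polynomial factor. Like them, we construct a large set of queries whose
values can be made high or low independently. Here the values must be realized by cuts in an
undirected network. Other ideas that we borrow are credited in the technical outlines.

\section{Hard Families}
\label{sec:families}

All three theorems are proved by constructing the following object.

\begin{definition}
A \emph{hard family} with parameters $(N,g,W)$ consists of a set $\Omega$ of $N$ queries and, for
every $I\subseteq\Omega$, a network $G_I$ and an integer $1\le a_I\le W$. The networks have the
same terminals and satisfy
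\[
\val_{G_I}(\phi)\le a_I\quad\text{for }\phi\in\Omega\setminus I,
\qquad\qquad
\val_{G_I}(\psi)\ge g\cdot a_I\quad\text{for }\psi\in I .
\]
\end{definition}

The next lemma is a standard encoding argument.

\begin{lemma}
\label{lem:main}
Suppose there is a hard family with parameters $(N,g,W)$, and let $1\le q<g$.
\begin{enumerate}
\item[(i)] Every $q$-approximate scheme requires at least $N/13-\log W$ bits.
\item[(ii)] If every $G_I$ has a $q$-approximate mimicking network with at most $n'$ vertices,
then
\[
(n')^2\log\Big(\frac{2g\,(n')^2}{g-q}+3\Big)\ge N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $I\subseteq\Omega$ uniformly at random and preprocess $G_I$ into a string $M$ of $s$
bits. Let $Z$ consist of $M$, $a_I$ and the random bits of the scheme. The random bits are
independent of $I$, so $H(I\mid Z)\ge N-s-\log W$. A correct answer to a query $\phi\in\Omega$ is
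at least $ga_I$ if and only if $\phi\in I$. Thus each membership bit can be guessed from $Z$ with
error probability at most $1/3$. By Fano's inequality and subadditivity of entropy,
$H(I\mid Z)\le N\cdot H_2(1/3)\le 12N/13$, where $H_2$ is the binary entropy function.

(ii) Pad the mimicking network of $G_I$ to exactly $n'$ vertices, merge parallel edges, and divide
all costs by $a_I$. Queries outside $I$ now have value at most $q$, and queries in $I$ have value
at least $g$. Let $\eta=(g-q)/2$. Replace each cost $c$ by $\min\{c,g\}$, rounded up to a multiple
of $\eta/(n')^2$. A cut has at most $(n')^2$ elements, so the low values remain at most
$q+\eta<g$. A cut of cost at least $g$ still has cost at least $g$. Hence the rounded network
determines $I$. It is described by one of at most $g(n')^2/\eta+3$ symbols for each vertex and
each pair of vertices, and there must be at least $2^N$ descriptions.
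\end{proof}

Our queries will be indexed by the words of a code, and we identify each word with its query.

\begin{lemma}
\label{lem:code}
For every $d\ge1$ and $0<\theta<1$ there is a set $\Omega\subseteq\{\pm1\}^d$ with
$|\Omega|\ge\frac12e^{\theta^2d/2}$ such that $|\ip\phi\psi|\le\theta d$ for all distinct
$\phi,\psi\in\Omega$.
\end{lemma}

\begin{proof}
Choose vectors greedily. By Hoeffding's inequality, each choice rules out at most a
$2e^{-\theta^2d/2}$ fraction of $\{\pm1\}^d$, including the chosen vector.
\end{proof}

\section{Lower Bound for Edge Cuts with Idle Terminals}
\label{sec:idle}

This section proves Theorem~\ref{thm:idle}.

\subsection{Technical Outline}

Regard $\R^d$ with the Gaussian measure as a continuous network in which the cost of a cut is its
surface area. A codeword $\phi$ will place supply on one side of the hyperplane $\phi^\perp$ and
demand on the other side. We cut the space along the hyperplanes of the codewords outside $I$, and
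contract each resulting region to a vertex, as is done with minimum cuts in~\cite{HKNR98}. A
codeword outside $I$ keeps its own hyperplane as a cheap cut. A codeword in $I$ has lost its
hyperplane. Every surface that remains is almost parallel to the direction of its flow, so it
takes a large area to block that flow. We prove this with a vector field, in the manner of the
continuous max-flow min-cut theorem~\cite{Str83}.

The difficulty is to produce the supply and demand using few terminals. A terminal for each point
in a net of directions would give $k=2^{\Omega(d)}$, which is polynomially related to the number
of codewords. A terminal for each signed coordinate gives only $2d$ terminals, but the resulting
supply $1+\ip\phi y/\|y\|_1$ at a typical point $y$ deviates from $1$ by only about $1/\sqrt d$.
We raise this function to a power $\rho\approx\sqrt d$. The power is a nonnegative combination of
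conjunctions of $\rho$ signed coordinates of $\phi$, an amplification familiar from the study of
nonnegative juntas~\cite{GLMWZ16}. Using one source and one sink for each conjunction gives
$2^{\tilde O(\sqrt d)}$ terminals for $2^{\Omega(d)}$ queries.

\subsection{Preliminaries}

Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $p_j$ be the standard Gaussian
density in dimension $j$. Write $\Psi(s)=\int_s^\infty p_1$. We use $\Psi(1)>0.158$ and the bound
$\Psi(s)\le p_1(s)/s$ for $s>0$. Let $K=\{y:\|y\|_1\le d\}$. Under $\gamma$, the norm $\|y\|_1$
has mean $d\sqrt{2/\pi}$ and variance $d(1-2/\pi)$. Chebyshev's inequality therefore gives
\begin{equation}
\label{eq:K}
\gamma(\R^d\setminus K)\le 9/d .
\end{equation}

A finite set of distinct hyperplanes divides $\R^d$ into open convex regions called
\emph{chambers}. With at most $N$ hyperplanes there are at most $(N+1)^d$ chambers. Each facet of
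a chamber lies in exactly one hyperplane and is a facet of exactly two chambers. The \emph{area}
of a facet is the integral of $p_d$ over it with respect to $(d-1)$-dimensional volume. For a
union $A$ of chambers, $\Per(A)$ denotes the total area of the facets between a chamber in $A$ and
a chamber outside $A$. We write $x_+=\max\{x,0\}$.

\subsection{Proof of Theorem~\ref{thm:idle}}

Let $d\ge300$ be an integer to be fixed later, and set
\[
\theta=\frac1{32q},\qquad \rho=\big\lceil\sqrt d\,\log(1/\theta)\big\rceil .
\]
Let $\Omega$ be given by Lemma~\ref{lem:code}, and fix $I\subseteq\Omega$. We first construct a
network $H_I$ with real costs.

The non-terminals are the chambers of the hyperplanes $\phi^\perp$ for $\phi\in\Omega\setminus I$.
These hyperplanes are distinct because $\theta<1$. Two chambers with a common facet are joined by
an edge whose cost is the area of the facet.

There are two terminals $s_\tau$ and $t_\tau$ for every sequence
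$\tau=((i_1,\sigma_1),\ldots,(i_\rho,\sigma_\rho))$ in $([d]\times\{\pm1\})^\rho$. For $y\ne0$ let
\[
w_\tau(y)=\prod_{j=1}^\rho\frac{2(\sigma_jy_{i_j})_+}{\|y\|_1}.
\]
Join each chamber $P$ to $s_\tau$ by an edge of cost $\int_Pw_\tau(y)\,d\gamma(y)$, and to
$t_\tau$ by an edge of cost $\int_Pw_\tau(-y)\,d\gamma(y)$. Edges of cost zero are omitted.

Say that $\tau$ \emph{agrees} with $\phi$ if $\sigma_j=\phi_{i_j}$ for all $j$. The query of
$\phi\in\Omega$ has the sources $s_\tau$ and the sinks $t_\tau$ for which $\tau$ agrees with
$\phi$. All other terminals are idle. Since $2x_+=|x|+x$,
\[
f_\phi(y):=\sum_{\tau\text{ agrees with }\phi}w_\tau(y)
=\Big(\sum_{i=1}^d\frac{2(\phi_iy_i)_+}{\|y\|_1}\Big)^{\rho}
=\Big(1+\frac{\ip\phi y}{\|y\|_1}\Big)^{\rho}.
\]
A cut for this query is determined by the union $A$ of the chambers on its source side, and its
cost is
\begin{equation}
\label{eq:cost}
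\cost_\phi(A)=\int_{\R^d\setminus A}f_\phi(y)\,d\gamma(y)+\int_Af_\phi(-y)\,d\gamma(y)+\Per(A).
\end{equation}

\begin{lemma}[Low values]
\label{lem:idle-low}
If $\phi\in\Omega\setminus I$, then $\val_{H_I}(\phi)\le3/2$.
\end{lemma}

\begin{proof}
Let $A$ be the union of the chambers on which $\ip\phi y>0$. We have $0\le f_\phi(y)\le1$ whenever
$\ip\phi y\le0$, so each integral in \eqref{eq:cost} is at most $1/2$. The last term is the area of
$\phi^\perp$, which is $1/\sqrt{2\pi}<1/2$.
\end{proof}

\begin{lemma}[High values]
\label{lem:idle-high}
If $\psi\in I$, then $\val_{H_I}(\psi)\ge4q$.
\end{lemma}

\begin{proof}
Let $u=\psi/\sqrt d$, and write each point as $y=su+z$ with $s\in\R$ and $z\perp u$. Let
$U^+=\{s>1\}$ and $U^-=\{s<-1\}$. Define
\[
F(s)=\Psi(\max\{|s|,1\}),\qquad V(y)=F(s)\,p_{d-1}(z)\,u .
\]
For $|s|\ge1$ we have $F(s)\le p_1(s)$ by the tail bound. For $|s|\le1$ we have
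$F(s)=\Psi(1)\le p_1(1)\le p_1(s)$. Hence $V$ is a Lipschitz vector field parallel to $u$ with
$\|V(y)\|_2\le p_d(y)$. Differentiating $F$ shows that almost everywhere
\[
-\dv V=(\mathbf 1_{U^+}-\mathbf 1_{U^-})\,p_d .
\]

Let $A$ be any union of chambers. Apply the divergence theorem to each chamber in $A$ and add the
results. There is no contribution from infinity, because $V$ has Gaussian decay. The contributions
of a facet between two chambers of $A$ cancel. Every remaining facet has unit normal
$\pm\phi/\sqrt d$ for some $\phi\in\Omega\setminus I$. Since $\phi\ne\psi$, the normal component of
$V$ on this facet is at most $\theta p_d$ in absolute value. Therefore
\[
\gamma(A\cap U^+)-\gamma(A\cap U^-)\le\theta\Per(A).
\]
As $\gamma(U^+)=\Psi(1)$, this can be rewritten as
\begin{equation}
\label{eq:calibration}
\Psi(1)\le\gamma(U^+\setminus A)+\gamma(U^-\cap A)+\theta\Per(A).
\end{equation}

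For $y\in U^+\cap K$ we have $\ip\psi y/\|y\|_1\ge1/\sqrt d$. Using $1+x\ge2^x$ on $[0,1]$, we get
\[
f_\psi(y)\ge2^{\rho/\sqrt d}\ge1/\theta .
\]
In the same way, $f_\psi(-y)\ge1/\theta$ for $y\in U^-\cap K$. Since $U^+$ and $U^-$ are disjoint,
\eqref{eq:cost} shows that the right-hand side of \eqref{eq:calibration} is at most
$\theta\cost_\psi(A)+\gamma(\R^d\setminus K)$. By \eqref{eq:K} and $d\ge300$,
\[
\theta\cost_\psi(A)\ge0.158-0.03>1/8 .
\]
Thus every cut has cost at least $1/(8\theta)=4q$.
\end{proof}

To make the costs integral, let $m$ be the number of edges of $H_I$. Obtain $G_I$ by multiplying
every cost by $2m$ and rounding up. By Lemmas~\ref{lem:idle-low} and~\ref{lem:idle-high}, the low
values are now at most $a_I:=4m$, and the high values are at least $8qm=2q\cdot a_I$. This is a
hard family with $g=2q$.

It remains to choose
\[
d=\left\lfloor\Big(\frac{\log k}{28\log q\,\log\log k}\Big)^2\right\rfloor ,
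\]
which is at least $300$ for large $k$. We have $\rho\le7\sqrt d\log q$ and $2d\le\log^2k$. Hence
the number of terminals is $2(2d)^\rho\le2\sqrt k\le k$, and we add isolated terminals to reach
exactly $k$. The number of queries satisfies
\[
N\ge\tfrac12\exp\Big(\frac{d}{2048q^2}\Big)
=\exp\left(\Omega\Big(\frac{\log^2k}{(q\log q\log\log k)^2}\Big)\right).
\]
Because $q\le\sqrt{\log k}$, this is larger than every fixed power of $\log k$. Each network has
$n\le k+(2^d+1)^d$ vertices, so $\log n$ and $\log W$ are $O(\log^4k)$. The costs in $H_I$ are at
most $2^\rho\le k$, so the costs in $G_I$ are $n^{O(1)}$. Lemma~\ref{lem:main}(i) now gives a
lower bound of $\Omega(N)$ bits, which proves Theorem~\ref{thm:idle}.

\section{Lower Bound for Vertex Cuts}
\label{sec:vertex}

This section proves Theorem~\ref{thm:vertex}.

\subsection{Technical Outline}

The non-terminals form a bipartite graph, and a query activates some of its left vertices. Each
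codeword in $I$ contributes a large matching, given by translation by that codeword. Translations
by nearly orthogonal vectors, analyzed through inner products, also underlie the induced matchings
of Fischer et al.~\cite{FLNRRS02} and of Goel, Kapralov and Khanna~\cite{GKK12}. In those graphs,
whether a vertex is active depends on an inner product with the entire codeword. Controlling this
would take too many terminals.

We instead translate on a discrete torus, and let the activity of a vertex depend only on the few
coordinates at which a translation can wrap around. Two codewords that agree on these coordinates
wrap around in the same way. Their translates of a point then differ by exactly the difference of
the codewords. This forces one of the two translates to have an atypical inner product, and the
atypical points form a small cut.

\subsection{Proof of Theorem~\ref{thm:vertex}}

Set
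\[
L=\Big\lfloor\frac{R}{192\ln R}\Big\rfloor,\qquad
\delta=\lceil\ln(8q)\rceil,\qquad d=8L^2\delta,\qquad r=\frac{4d}L=32L\delta .
\]
We take $R_0$ large enough that $L\ge4$. Let $\Omega$ be given by Lemma~\ref{lem:code} with
$\theta=1/2$.

Let $X=\{0,\ldots,L-1\}^d$. For $y\in X$ and $\phi\in\Omega$, let $y\oplus\phi\in X$ be their
coordinatewise sum modulo $L$. For fixed $\phi$, the map $y\mapsto y\oplus\phi$ is a bijection of
$X$. Define
\[
B(y)=\{i\in[d]:y_i\in\{0,L-1\}\},\qquad X_0=\{y\in X:|B(y)|\le r\}.
\]
The average of $|B(y)|$ over $X$ is $r/2$, so $|X_0|\ge|X|/2$ by Markov's inequality.

The terminals are a vertex $t$ and a vertex $s_{B,\sigma}$ for every $B\subseteq[d]$ with
$|B|\le r$ and every $\sigma\in\{\pm1\}^B$. For $I\subseteq\Omega$, the network $G_I$ has the
following non-terminals, all of cost $1$, and the following edges.
\begin{itemize}
\item For every $y\in X_0$ and $\sigma\in\{\pm1\}^{B(y)}$ there is a \emph{left vertex}
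$(y,\sigma)$, adjacent to $s_{B(y),\sigma}$.
\item Every $z\in X$ is a \emph{right vertex}, adjacent to $t$.
\item For every $\psi\in I$ and $y\in X_0$, the left vertex $(y,\psi|_{B(y)})$ is adjacent to the
right vertex $y\oplus\psi$.
\end{itemize}
The query of $\phi\in\Omega$ is $S_\phi=\{s_{B,\sigma}:\sigma=\phi|_B\}$. The neighbors of $S_\phi$
are the left vertices $(y,\phi|_{B(y)})$, one for each $y\in X_0$. We call them \emph{active}.

\begin{lemma}[High values]
\label{lem:vertex-high}
If $\psi\in I$, then $\val_{G_I}(\psi)\ge|X|/2$.
\end{lemma}

\begin{proof}
For each $y\in X_0$ there is a path from $S_\psi$ to $t$ whose internal vertices are
$(y,\psi|_{B(y)})$ and $y\oplus\psi$. These paths are internally vertex-disjoint.
\end{proof}

\begin{lemma}[Low values]
\label{lem:vertex-low}
If $\phi\in\Omega\setminus I$, then $\val_{G_I}(\phi)\le2e^{-\delta}|X|$.
\end{lemma}

\begin{proof}
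For $z\in X$ let $h(z)=\sum_{i=1}^d\phi_i\big(z_i-\frac{L-1}2\big)$. Remove every active left
vertex $(y,\phi|_{B(y)})$ with $h(y\oplus\phi)\ge d/4$, and every right vertex $z$ with
$h(z)\le-d/4$.

For a uniformly random $z\in X$, the value $h(z)$ is a sum of $d$ independent variables of mean
zero, each lying in an interval of length less than $L$. By Hoeffding's inequality, each of the
events $h(z)\ge d/4$ and $h(z)\le-d/4$ has probability at most $\exp(-d/(8L^2))=e^{-\delta}$. As
$y\mapsto y\oplus\phi$ is injective, we have removed at most $2e^{-\delta}|X|$ vertices.

Consider an edge from an active left vertex $(y,\phi|_{B(y)})$ to a right vertex. The right vertex
is $y\oplus\psi$ for some $\psi\in I$ that agrees with $\phi$ on $B(y)$. We claim that, as integer
vectors,
\[
(y\oplus\phi)-(y\oplus\psi)=\phi-\psi .
\]
Indeed, both sides vanish on $B(y)$, and outside $B(y)$ neither sum wraps around. Since
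$\phi\ne\psi$, it follows that
\[
h(y\oplus\phi)-h(y\oplus\psi)=d-\ip\phi\psi\ge d/2 .
\]
Thus $h(y\oplus\phi)\ge d/4$ or $h(y\oplus\psi)\le-d/4$, and an endpoint of the edge was removed.

Consequently, the only remaining neighbor of a surviving active vertex is its own terminal in
$S_\phi$. So no path joins $S_\phi$ to a terminal outside $S_\phi$.
\end{proof}

Put $a_I=\lfloor2e^{-\delta}|X|\rfloor\ge1$. Values are integers, and
$|X|/2\ge(e^\delta/4)a_I\ge2q\cdot a_I$. Hence Lemmas~\ref{lem:vertex-high}
and~\ref{lem:vertex-low} give a hard family with $g=2q$.

Since $q\ge2$, we have $\delta\le6\ln q$. The number of terminals is therefore
\[
1+\sum_{j\le r}\binom dj2^j\le1+\Big(\frac{2ed}r\Big)^r\le(2L)^{32L\delta}
\le q^{192L\ln(2L)}\le q^R=k ,
\]
and we add isolated terminals to reach exactly $k$. The number of queries is
\[
N\ge\tfrac12e^{d/8}=\tfrac12e^{L^2\delta}\ge q^{L^2}=k^{\Omega(R/\log^2R)} .
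\]
Both $\log W$ and $\log n$ are $O(\log k+d\log L)$, which is polylogarithmic in $N$.
Theorem~\ref{thm:vertex} now follows from Lemma~\ref{lem:main}(i).

\paragraph{Hypergraphs and directed graphs.}
To obtain a hypergraph, keep the terminals and create a vertex for every edge between two
non-terminals. Turn each non-terminal $v$ into a hyperedge of cost $1$ that contains the terminals
adjacent to $v$ and the new vertices of the edges at $v$. Removing $v$ then corresponds to
removing its hyperedge, so all query values are preserved. The usual splitting of each
non-terminal into an arc does the same for directed edge cuts. Thus the storage bound of
Theorem~\ref{thm:vertex} holds in both settings.

\section{Lower Bound for Three-Way Cuts}
\label{sec:three}

This section proves Theorem~\ref{thm:three}, and then Corollary~\ref{cor:networks}.

\subsection{Technical Outline}

Dahlhaus et al.~\cite{DJPSY94} showed that three-way cuts can express costs that are not
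submodular. We use this to express arbitrary Boolean constraints, with a gadget in which each
vertex is confined to two of the three parts, as in the gap example of~\cite{CKR00}. The
constraints come from a probabilistically checkable proof that the query belongs to a prescribed
set of codewords. The proof occupies only non-terminals, so its length does not affect $k$.

We use the following theorem on PCPs of proximity, also called assignment testers. We write
Boolean values as $\pm1$.

\begin{theorem}[\cite{BGHSV06,DR06}]
\label{thm:pcpp}
There are absolute constants $r\ge2$ and $\kappa>0$ with the following property. For every
satisfiable Boolean circuit $C$ with inputs $x_1,\ldots,x_d$, there is a list of
$1\le m\le|C|^{O(1)}$ constraints over these inputs and $|C|^{O(1)}$ auxiliary Boolean variables,
each constraint involving $r$ variables, such that:
\begin{enumerate}
\item[(i)] if $C$ accepts $x$, then some assignment to the auxiliary variables satisfies all the
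constraints;
\item[(ii)] if $x$ differs in at least $d/4$ coordinates from every accepted input, then every
assignment to the auxiliary variables violates at least $\kappa m$ constraints.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:three}}

Let $d=k-3$, and apply Lemma~\ref{lem:code} with $\theta=1/2$. Distinct codewords then differ in
at least $d/4$ coordinates. Set aside one codeword $\phi_0$, and let $\Omega$ consist of the other
$N=2^{\Omega(k)}$ codewords. For $I\subseteq\Omega$, apply Theorem~\ref{thm:pcpp} to a circuit of
size $2^{O(k)}$ that accepts exactly $\{\phi_0\}\cup(\Omega\setminus I)$.

The terminals of $G_I$ are $x_1,\ldots,x_d$ and three more vertices $t_+,t_-,t_0$. The query of
$\phi$ has the parts
\[
\{t_+\}\cup\{x_i:\phi_i=+1\},\qquad\{t_-\}\cup\{x_i:\phi_i=-1\},\qquad\{t_0\}.
\]
Its value is the minimum, over all labelings of the vertices by $+,-,0$ that extend this
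partition, of the cost of the edges whose endpoints have different labels.

Every auxiliary variable is a non-terminal. For each constraint, on variables $v_1,\ldots,v_r$,
and each assignment $\alpha\in\{+,-\}^r$ that satisfies it, we add a \emph{gadget}. It has two new
non-terminals $u_+$ and $u_-$, an edge $u_+u_-$ of cost $r-1$, and an edge $v_ju_{\alpha_j}$ of
cost $1$ for every $j$. Let $\Gamma$ be the number of gadgets. The circuit is satisfiable, so
$m\le\Gamma\le2^rm$.

Give each non-terminal a \emph{list} of two labels. The list is $\{+,-\}$ for an auxiliary
variable, $\{+,0\}$ for a vertex $u_+$, and $\{-,0\}$ for a vertex $u_-$. Let $D(v)$ be the total
cost of the gadget edges at a non-terminal $v$. For both labels $\sigma$ in the list of $v$, join
$v$ to $t_\sigma$ by an edge of cost $D(v)$, omitting edges of cost zero. Finally, let
\[
a_I=\sum_{v\notin Q}D(v)+r\Gamma-m .
\]

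\begin{lemma}
\label{lem:gadget}
For every $\phi\in\Omega$, the difference $\val_{G_I}(\phi)-a_I$ equals the least number of
constraints violated by an assignment that extends $x=\phi$.
\end{lemma}

\begin{proof}
Suppose a non-terminal $v$ has a label outside its list. Relabeling it from its list saves $D(v)$
on the edges to $t_+,t_-,t_0$ and adds at most $D(v)$ on the gadget edges. So some optimal labeling
respects all the lists. In any such labeling, the edges to $t_+,t_-,t_0$ contribute exactly
$\sum_vD(v)$.

Fix labels in $\{+,-\}$ for the variables. The gadgets can then be optimized separately. Consider
one gadget, whose edges have total cost $2r-1$, and let $s$ be the number of indices $j$ for which
$v_j$ has label $\alpha_j$. The total cost of its uncut edges is $s$ if $(u_+,u_-)$ is labeled
$(+,-)$. It is $r-1$ if the pair is labeled $(0,0)$, and at most $s$ in the other two cases. So
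the gadget contributes $2r-1-\max\{s,r-1\}$, which is $r-1$ if $s=r$ and $r$ otherwise.

A satisfied constraint has exactly one gadget with $s=r$, and a violated constraint has none. The
gadgets thus contribute $r\Gamma$ minus the number of satisfied constraints, and the lemma
follows.
\end{proof}

By Lemma~\ref{lem:gadget} and Theorem~\ref{thm:pcpp}, queries outside $I$ have value $a_I$, and
queries in $I$ have value at least $a_I+\kappa m$. Since $\sum_vD(v)\le2(2r-1)\Gamma$, we have
$1\le a_I\le5r2^rm$. We obtain a hard family with
\[
g=1+2\veps,\qquad\text{where }\veps=\frac{\kappa}{10r2^r}.
\]
Both $\log W$ and $\log n$ are $O(k)$. Theorem~\ref{thm:three} follows from
Lemma~\ref{lem:main}(i) with $q=1+\veps$.

\begin{proof}[Proof of Corollary~\ref{cor:networks}]
In all three hard families, $g/(g-q)$ is bounded by an absolute constant. By
Lemma~\ref{lem:main}(ii), some network in each family has only $q$-approximate mimicking networks
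with $\Omega(N^{1/3})$ vertices.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The main remaining question is whether bipartition queries admit a constant-factor scheme of
polynomial size. Each of our proofs uses a feature that these queries lack. In
Section~\ref{sec:idle}, the weights satisfy $\sum_\tau w_\tau(y)=2^\rho$. Moving the idle terminals
to the opposite side of the cut, instead of deleting them, would therefore add about $2^\rho$ to
every value and destroy the gap. In Section~\ref{sec:vertex}, a right vertex disconnects all its
neighbors at unit cost, which a star of edges cannot do. The gadget of Section~\ref{sec:three} is
not submodular, so it has no two-way analogue.

It is also open whether the quasi-polynomial bounds of Theorems~\ref{thm:idle}
and~\ref{thm:vertex} are close to optimal, or whether a constant factor requires
$2^{k^{\Omega(1)}}$ bits for these queries as well.

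\end{document}
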